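\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\bx{\mathbf x}
\def\M{\mathcal M}
\def\e{\epsilon}

\begin{document}

\title[Multilinear maximal averages over curved hypersurfaces]{Multilinear maximal averages over curved hypersurfaces: the universal range and the generic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d,m\ge2$, let $\Sigma\subset\R^{md}$ be a smooth closed hypersurface of nonvanishing curvature surrounding the origin. We prove that the maximal operator
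$$\sup_{t>0}\Big|\int_\Sigma f_1(x-tu^1)\cdots f_m(x-tu^m)\,d\sigma(u)\Big|$$
maps $L^{p_1}\times\cdots\times L^{p_m}$ to $L^r$, $\frac1r=\sum\frac1{p_j}$, whenever $1<p_j\le\infty$ and
$$\frac1{p_1'}+\cdots+\frac1{p_m'}+(d+1-m)_+\min_j\frac1{p_j'}>1.$$
Up to the boundary, no other exponents work for all such $\Sigma$. We also obtain a restricted weak type estimate at $p_j=\frac{d+1}d$. In contrast with the linear theory, the range depends on the surface: the range $\sum\frac1{p_j'}>\frac1d$, known for the sphere, fails already for some ellipsoids. Nevertheless, when $d$ is at least a fixed multiple of $m$, we show that the spherical range holds, and is sharp, for almost every $\Sigma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal averages are among the most basic operators whose boundedness is governed by curvature. The model result is the theorem of Stein \cite{St76} ($n\ge3$) and Bourgain \cite{B86} ($n=2$): if $\sigma$ is surface measure on the unit sphere in $\R^n$, then
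\begin{equation}\label{stein}
\Big\|\sup_{t>0}\Big|\int F(\cdot-tu)\,d\sigma(u)\Big|\Big\|_{L^p(\R^n)}\lesssim\|F\|_{L^p(\R^n)},\qquad p>\frac n{n-1}.
\end{equation}
The sphere plays no special role here. The same sharp range holds for every closed hypersurface of nonvanishing Gaussian curvature which surrounds the origin; see Greenleaf \cite{Gr81} and \cite{St93}.

The purpose of this paper is to find the \emph{multilinear} form of that statement. We first fix some notation. Let $d,m\ge2$ and $n=md$. Points of $\R^n$ are written $u=(u^1,\dots,u^m)$ with $u^j\in\R^d$. For $x\in\R^d$ we put $\bx=(x,\dots,x)$, and $H_0=\{\bx:x\in\R^d\}$ is the diagonal.

\begin{definition}
A hypersurface $\Sigma\subset\R^n$ is \emph{curved} if it is the smooth boundary of a convex body with the origin in its interior, and its Gaussian curvature never vanishes. We let $\sigma$ be its normalized surface measure and $\rho$ its gauge, so that $\Sigma=\{\rho=1\}$, and we set $\Phi=\rho^2/2$. For $f_j\in C_c(\R^d)$, define
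$$A_t(f_1,\dots,f_m)(x)=\int_\Sigma\prod_{j=1}^mf_j(x-tu^j)\,d\sigma(u),\qquad \M_\Sigma(f_1,\dots,f_m)=\sup_{t>0}|A_t(f_1,\dots,f_m)|.$$
\end{definition}

We ask when
\begin{equation}\label{strong}
\|\M_\Sigma(f_1,\dots,f_m)\|_{L^r(\R^d)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^d)},\qquad\frac1r=\sum_{j=1}^m\frac1{p_j}.
\end{equation}
The value of $r$ is forced by scaling and may be less than $1$. Throughout, we write
$$\theta_j=\frac1{p_j'}=1-\frac1{p_j},\qquad\theta=(\theta_1,\dots,\theta_m).$$

Operators of this kind were introduced by Geba, Greenleaf, Iosevich, Palsson and Sawyer \cite{GGIPS}, who treated general kernels by restricting convolutions on $\R^n$ to $H_0$. The case of the sphere was pursued in \cite{BGHHO,GHH,HHY}. It was settled by Jeong and Lee \cite{JL} for $m=2$ and by Dosidis \cite{D} for all $m$: apart from endpoints, (\ref{strong}) holds exactly in the \emph{spherical range}
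\begin{equation}\label{spherical}
\theta_1+\cdots+\theta_m>\frac1d.
\end{equation}
Their proofs use the fact that slices of a sphere are concentric spheres. Lee and Shuin \cite{LS} carried this method over to surfaces such as $|u^1|^{a}+|u^2|^{b}=1$.

Much less has been known when the variables do not separate. Chen, Grafakos, He, Honz\'ik and Slav\'ikov\'a \cite{CGHHS} proved an $L^2\times L^2\to L^1$ bound for hypersurfaces with more than $d+2$ nonvanishing principal curvatures, and Borges, Foster and Ou \cite{BFO} proved smoothing estimates for general multipliers. These arguments use only the decay of $\widehat\sigma$ and its derivatives. To our knowledge, the sharp range for curved hypersurfaces has remained open for every $d,m\ge2$; see \cite{Bo} for a survey.

By analogy with (\ref{stein}), one might expect (\ref{spherical}) to be the answer for every curved $\Sigma$. Our first result shows that it is not, and gives the correct answer.

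\begin{theorem}\label{universal}
Let $d,m\ge2$ and $1<p_1,\dots,p_m\le\infty$, and set
$$\Lambda(\theta)=\theta_1+\cdots+\theta_m+(d+1-m)_+\min_j\theta_j.$$
\begin{enumerate}
\item[(i)] If $\Lambda(\theta)>1$, then (\ref{strong}) holds for every curved $\Sigma$.
\item[(ii)] For every curved $\Sigma$, the operator $\M_\Sigma$ is of restricted weak type at $p_1=\cdots=p_m=\frac{d+1}d$.
\item[(iii)] If $\Lambda(\theta)<1$, then (\ref{strong}) fails for some curved $\Sigma$. For $m=2$, one can take an ellipsoid.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=2$, the region in the $(\frac1{p_1},\frac1{p_2})$ plane is the quadrilateral with vertices $(0,0)$, $(1,0)$, $(\frac d{d+1},\frac d{d+1})$ and $(0,1)$. For general $m$ and equal exponents, the threshold is $p=\frac{d+1}d$ if $m\le d+1$, and $p=\frac m{m-1}$ if $m\ge d+1$. For the sphere it is $p=\frac{md}{md-1}$.
\end{remark}

\begin{remark}
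By the usual density argument, $A_t(f_1,\dots,f_m)\to f_1\cdots f_m$ almost everywhere as $t\to0$, whenever $f_j\in L^{p_j}_{loc}$, $1<p_j<\infty$ and $\Lambda(\theta)>1$.
\end{remark}

The surfaces in (iii) have a special product structure. Our second result says that in high dimensions all such obstructions are exceptional. Let $\mathcal P$ be the finite dimensional space of functions $P(u)/|u|^6$, where $P$ is a homogeneous polynomial of degree $8$ on $\R^n$. If $\Sigma$ is curved and $\Psi\in\mathcal P$ is small, then $\Sigma_\Psi=\{\Phi+\Psi=\frac12\}$ is curved as well.

\begin{theorem}\label{generic}
There is an absolute constant $C_0$ with the following property. Let $d\ge C_0m$ and let $\Sigma\subset\R^{md}$ be curved. Then, for Lebesgue almost every small $\Psi\in\mathcal P$, the operator $\M_{\Sigma_\Psi}$ satisfies (\ref{strong}) for all $1<p_j\le\infty$ in the spherical range (\ref{spherical}). No curved hypersurface satisfies (\ref{strong}) when $\sum\theta_j<\frac1d$.
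\end{theorem}

Thus the surfaces having the spherical range are $C^\infty$ dense, and prevalent in the sense of \cite{HSY}. The proof rests on an explicit criterion, Thm.~\ref{criterion} below. In every dimension $d\ge3$, this criterion also gives the spherical range for all smooth surfaces which are $C^2$ close to the sphere.

The positive part of Thm.~\ref{universal} comes from a space-time restricted convolution inequality. Let $\sigma_t$ be the image of $\sigma$ under $u\mapsto tu$.

\begin{theorem}\label{spacetime}
Let $\Sigma\subset\R^n$ be curved and let $H$ be a subspace of dimension $k$, $1\le k\le n-2$. If $F\in\mathcal S(\R^n)$ and $\widehat F$ is supported in $\{R/2\le|\xi|\le2R\}$, $R\ge1$, then
\begin{equation}\label{trace}
\Big\|\sup_{1\le t\le2}|F*\sigma_t|\Big\|_{L^2(H)}\lesssim R^{-\frac{k-1}2}\|F\|_{L^2(\R^n)}.
\end{equation}
The same holds with $R=1$ if $\widehat F$ is supported in $\{|\xi|\le2\}$.
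\end{theorem}

The exponent in (\ref{trace}) is the one which \cite{GGIPS} gives for a single value of $t$. The supremum therefore costs nothing, whereas the argument used there loses half a derivative. The proof is the transversality argument familiar from bilinear estimates for waves (see, e.g., \cite{FK}).

For related work on single scale and lacunary averages over general hypersurfaces, see \cite{CLS,Cen}. The case $d=1$ behaves differently; see \cite{CZ,DR}.

In Sec.~\ref{examples} we construct the examples which prove the negative assertions. Thm.~\ref{spacetime} and the rest of Thm.~\ref{universal} are proved in Sec.~\ref{proofs}. Sec.~\ref{oscillatory} derives the criterion for the spherical range from an oscillatory integral estimate, and Sec.~\ref{genericsec} verifies it for almost every surface. Sec.~\ref{open} lists what our methods leave open. We write $M$ for the Hardy--Littlewood maximal operator on $\R^d$. Implicit constants may depend on $d$, $m$, $\Sigma$ and the exponents.

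\section{Necessary conditions and examples}\label{examples}

All of our examples exploit one phenomenon: a fixed product of submanifolds may lie on a dilate of $\bx-\Sigma$ for every $x$ in an open set.

\begin{lemma}\label{testing}
Let $F_j\subset\R^d$ be compact pieces of smooth submanifolds of codimension $a_j\ge1$. Suppose there are a closed ball $X\subset\R^d$ and a continuous function $t:X\to(0,\infty)$ such that
$$\rho(x-y^1,\dots,x-y^m)=t(x)\qquad\text{for all }x\in X,\ y^j\in F_j.$$
Then (\ref{strong}) implies $\sum a_j\theta_j\ge1$.
\end{lemma}

\begin{proof}
Take $0\le f_j\le1$ equal to $1$ on the $\delta$-neighborhood of $F_j$ and supported in its $2\delta$-neighborhood. Then $\|f_j\|_{p_j}\lesssim\delta^{a_j/p_j}$. For $x\in X$, the set $t(x)^{-1}(\bx-F_1\times\cdots\times F_m)$ is a submanifold of $\Sigma$ of codimension $\sum a_j-1$. The integrand defining $A_{t(x)}(f_1,\dots,f_m)(x)$ equals $1$ on its $c\delta$-neighborhood. Hence $\M_\Sigma(f_1,\dots,f_m)\gtrsim\delta^{\sum a_j-1}$ on $X$. Letting $\delta\to0$ gives $\sum a_j-1\ge\sum a_j/p_j$.
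\end{proof}

\begin{example}
For any $\Sigma$ we may take each $F_j$ to be a point. This gives $d\sum\theta_j\ge1$, which is the last assertion of Thm.~\ref{generic}.
\end{example}

\begin{example}\label{ellipsoid}
Let $\Sigma$ be the ellipsoid
\begin{equation}\label{ell}
|u^1|^2+|u^2-u^1|^2+\cdots+|u^m-u^1|^2=1.
\end{equation}
Take $F_1=\{0\}$ and $F_2=\cdots=F_m=S^{d-1}$, so that $t(x)^2=|x|^2+m-1$. We find that
$$d\theta_1+\theta_2+\cdots+\theta_m\ge1$$
is necessary. For $m=2$, this and the symmetric example prove Thm.~\ref{universal}(iii).
\end{example}

\subsection{Proof of Theorem \ref{universal}(iii)}

For general $m$ we first choose the $F_j$, and then build $\Sigma$ around them. By symmetry, it is enough to find a curved $\Sigma$ to which Lemma \ref{testing} applies with
$$a_1=1+(d+1-m)_+,\qquad a_2=\cdots=a_m=1.$$

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Set $\nu^j=e_{\min(j-1,d)}$ for $j\ge2$, and $\nu^1=-\sum_{j\ge2}\nu^j$. Let $V_j=\R\nu^j$ for $j\ge2$, and let $V_1$ be spanned by $\nu^1$ and the $e_k$ with $m\le k\le d$. Then $\dim V_j=a_j$ and $\sum V_j=\R^d$.

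For $x\in\R^d$ and $w^j\in V_j^\perp$ near $0$, define
$$y^j(w^j)=-w^j-(1-|w^j|^2)\nu^j,\qquad U(x,w)=(1-|x|^2)\big(x-y^1(w^1),\dots,x-y^m(w^m)\big).$$
We have $U(0,0)=\nu:=(\nu^1,\dots,\nu^m)$. The differential of $U$ at the origin is $(\dot x,\dot w)\mapsto(\dot x+\dot w^j)_j$, which is injective because $\bigcap V_j^\perp=\{0\}$. Since $\sum\nu^j=0$,
$$\nu\cdot U(x,w)=(1-|x|^2)\sum_j(1-|w^j|^2)|\nu^j|^2,$$
and this has a nondegenerate maximum at the origin. So near $\nu$ the image of $U$ is a submanifold of the form
$$\big\{\nu+\xi+\gamma(\xi)-\Gamma_0(\xi)\nu:\ \xi\in W\text{ small}\big\}.$$
Here $W\subset\nu^\perp$ is its tangent space, $\gamma(\xi)=O(|\xi|^2)$ takes values in $W'=\nu^\perp\cap W^\perp$, and $\Gamma_0$ has a nondegenerate minimum $\Gamma_0(0)=0$. This submanifold lies in the hypersurface $\{\nu+\zeta-\Gamma(\zeta)\nu:\zeta\in\nu^\perp\}$, where
$$\Gamma(\xi+\eta)=\Gamma_0(\xi)+|\eta-\gamma(\xi)|^2,\qquad\xi\in W,\ \eta\in W'.$$

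The Hessian of $\Gamma$ at $0$ is positive definite. Let $K$ be the quadratic part of $\Gamma$. Near $\nu$, the ellipsoid $\{\zeta+s\nu:s^2+2K(\zeta)=1\}$ is the graph, in the same sense, of a function $\Gamma_1$ with $\Gamma-\Gamma_1=O(|\zeta|^3)$. Replace $\Gamma_1$ by $\Gamma_1+\chi(\zeta/\e)(\Gamma-\Gamma_1)$, where $\chi$ is a cutoff equal to $1$ near $0$. This changes the ellipsoid by $O(\e)$ in $C^2$, so for small $\e$ the result is a curved hypersurface $\Sigma$.

By construction $U(x,w)\in\Sigma$ for all small $(x,w)$. Lemma \ref{testing} now applies, with $F_j$ the image under $y^j$ of a small ball and $t(x)=(1-|x|^2)^{-1}$. \qed

\section{Proofs of Theorem \ref{spacetime} and Theorem \ref{universal}(i),(ii)}\label{proofs}

Let $h(\xi)=\max_{u\in\Sigma}u\cdot\xi$ be the support function. Both $\rho$ and $h$ are positive and smooth away from $0$ and homogeneous of degree $1$. Their Hessians are nonnegative, with kernel the radial direction. Hence $\rho^2$ and $h^2$ are $C^1$ and uniformly convex on $\R^n$. We will apply the next lemma on both sides of the Fourier transform.

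\begin{lemma}\label{level}
Let $\omega$ be $\rho$ or $h$, and fix $C>1$. For every affine subspace $V$ of dimension $l\ge2$, every $R>0$ and every interval $I$,
$$\big|\{\xi\in V:|\xi|\le CR,\ \omega(\xi)\in I\}\big|\lesssim R^{l-1}|I|.$$
\end{lemma}

\begin{proof}
We may take $R=1$ and $I\subset[0,C']$, and assume that the set is nonempty. Let $\xi_0$ minimize $\omega$ on $V$; then $|\xi_0|\lesssim1$. On each ray $\xi_0+se$ in $V$, uniform convexity gives $\partial_s(\omega^2)\gtrsim s$. Since $l\ge2$, we have $s^{l-1}\lesssim\partial_s(\omega^2)$ for $s\lesssim1$. In polar coordinates about $\xi_0$, each ray therefore contributes at most a constant times $|\{\tau^2:\tau\in I\}|\lesssim|I|$.
\end{proof}

\subsection{Proof of Theorem \ref{spacetime}}

By stationary phase \cite[Sec.~1.2]{So}, for $|\xi|\ge\frac12$,
$$\widehat\sigma(\xi)=e^{-2\pi ih(\xi)}b_+(\xi)+e^{2\pi ih(-\xi)}b_-(\xi),$$
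where $b_\pm$ are symbols of order $-\frac{n-1}2$. The two terms are treated alike. Take $\chi\in C_c^\infty((0.99,3))$ equal to $1$ on $[1,2]$. If necessary, extend $b_\pm$ as symbols to the slightly larger region that occurs below. For $x\in H$ let
$$U(x,t)=\chi(t)\int e^{2\pi i(x\cdot\xi-th(\xi))}b_+(t\xi)\widehat F(\xi)\,d\xi.$$
The Fourier transform of $U$ on $H\times\R$ satisfies
$$|\widehat U(\zeta,\tau)|\lesssim R^{-\frac{n-1}2}\int_{\zeta+H^\perp}\frac{|\widehat F(\xi)|}{(1+|\tau+h(\xi)|)^{2}}\,d\xi.$$
Since $\dim H^\perp=n-k\ge2$, Lemma \ref{level} gives
$$\sup_{\zeta,\tau}\int_{(\zeta+H^\perp)\cap\{|\xi|\le2R\}}\frac{d\xi}{(1+|\tau+h(\xi)|)^2}\lesssim R^{n-k-1}.$$
Applying Cauchy--Schwarz and integrating in $\tau$ and $\zeta$, we obtain
$$\|U\|^2_{L^2(H\times\R)}\lesssim R^{-k}\|F\|_2^2.$$
The same bound holds for $R^{-1}\partial_tU$. Now (\ref{trace}) follows from
$$\sup_t|U|^2\le R\int|U|^2dt+R^{-1}\int|\partial_tU|^2dt.$$
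If $\widehat F$ is supported in $\{|\xi|\le2\}$, we use the last inequality for $\chi(t)F*\sigma_t$, together with Cauchy--Schwarz on the bounded sets $(\zeta+H^\perp)\cap\{|\xi|\le2\}$. \qed

\subsection{Reduction to restricted weak type}\label{reduction}

Let $\mathcal R$ be the set of $\theta\in[0,1]^m$ for which
\begin{equation}\label{rw}
\lambda\,\big|\{\M_\Sigma(f_1,\dots,f_m)>\lambda\}\big|^{1/r}\lesssim\prod_j\|f_j\|_1^{1/p_j}
\end{equation}
for all $\lambda>0$ and all $f_j\in C_c(\R^d)$ with $0\le f_j\le1$. Taking geometric means shows that $\mathcal R$ is convex.

By monotone convergence, (\ref{rw}) extends to indicators of open sets, and then to indicators of Borel sets by outer regularity. So it is the usual restricted weak type estimate. The multilinear Marcinkiewicz theorem (\cite[Sec.~7.2]{G}, \cite{GLLZ}) states that a multisublinear operator which is of restricted weak type on an open set of exponents $(\frac1{p_j})$, with $\frac1r=\sum\frac1{p_j}$, is of strong type there. We apply it to the supremum over rational $t$, which is measurable and agrees with $\M_\Sigma$ on continuous functions. It follows that \emph{(\ref{strong}) holds in the interior of $\mathcal R$}.

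Next, $\sigma$ is comparable to the weak limit of $\e^{-1}\mathbf 1_{\{1\le\rho\le1+\e\}}\,du$. Apply Lemma \ref{level} in the variable $u^i$, with the other variables fixed. We see that the marginal of $\sigma$ in the other variables has a bounded, compactly supported density. Hence, for each $i$,
\begin{equation}\label{slice}
\M_\Sigma(f_1,\dots,f_m)\lesssim\|f_i\|_\infty\prod_{l\ne i}Mf_l.
\end{equation}
This proves (\ref{strong}) whenever some $p_i=\infty$ and all $p_l>1$. It also shows that
\begin{equation}\label{easy}
\big\{\theta\in[0,1]^m:\ \textstyle\sum\theta_j\ge1\big\}\subset\mathcal R.
\end{equation}
Indeed, choose $0\le\theta_i'\le\theta_i$ with $\sum\theta_i'=1$, and take the geometric mean of the bounds (\ref{slice}) with weights $\theta_i'$. As $Mf_l\le1$, we get $\M_\Sigma\lesssim\prod(Mf_l)^{1/p_l}$. H\"older's inequality for weak $L^p$ spaces then gives (\ref{rw}).

\subsection{The estimate at $p=\frac{d+1}d$}

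Let $P_l$ be the multiplier $\varphi(2^{-l}\xi)$ on $\R^d$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. For $2^{-k}\le t<2^{1-k}$ and $j\ge0$, put
$$A_t^j=A_t(P_{k+j}f_1,\dots,P_{k+j}f_m).$$
For every $J\ge0$ we have $A_t=A_t^J+\sum_{j>J}(A_t^j-A_t^{j-1})$. Since $\sigma(B(u,s))\lesssim s^{n-1}$, the kernel of $A_t^J$ is $O_N(2^J2^{kn}(1+2^k|u|)^{-N})$. Therefore
\begin{equation}\label{low}
\sup_{t>0}|A_t^J|\lesssim2^J\prod_lMf_l.
\end{equation}

\begin{lemma}\label{high}
For $j\ge1$,
$$\Big\|\sup_{t>0}|A_t^j-A_t^{j-1}|\Big\|_{L^{2/m,\infty}}\lesssim2^{-j\frac{d-1}2}\prod_l\|f_l\|_2.$$
\end{lemma}

\begin{proof}
The difference is a sum over $i$ of terms $A_t(g_1,\dots,g_m)$ in which $g_i=(P_{k+j}-P_{k+j-1})f_i$, while each other $g_l$ is $P_{k+j}f_l$ or $P_{k+j-1}f_l$. Fix $i$. Write $g_i=2^{-2d(k+j)}\triangle^d\widetilde g_i$, where $\widetilde g_i$ is another Littlewood--Paley piece of $f_i$, and set $S_k=|g_i|+|\widetilde g_i|$. Then $\sum_k\|S_k\|_2^2\lesssim\|f_i\|_2^2$.

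For a dyadic cube $Q$ of side $2^{-k}$, let $Q^*$ be a fixed large dilate of $Q$, and put
$$m_l(Q)=\inf_Q\,(M|f_l|^2)^{1/2}.$$
We claim that
\begin{equation}\label{local}
\Big\|\sup_{2^{-k}\le t<2^{1-k}}|A_t(g_1,\dots,g_m)|\Big\|_{L^2(Q)}\lesssim2^{-j\frac{d-1}2}\|S_k\|_{L^2(Q^*)}\prod_{l\ne i}m_l(Q).
\end{equation}
By scaling we may take $k=0$. Choose $\eta\in C_c^\infty(Q^*)$ equal to $1$ at all the points $x-tu^l$ that occur, and let $F=\eta g_1\otimes\cdots\otimes\eta g_m$. Decompose $F$ into dyadic frequency pieces, and apply Thm.~\ref{spacetime} with $H=H_0$ to each piece. Summing separately over $R\ge2^j$ and $R<2^j$, we bound the left side of (\ref{local}) by a constant times
$$2^{-j\frac{d-1}2}\big(\|F\|_2+2^{2dj}\|F\|_{H^{-2d}}\big)\le2^{-j\frac{d-1}2}\big(\|\eta g_i\|_2+2^{2dj}\|\eta g_i\|_{H^{-2d}}\big)\prod_{l\ne i}\|\eta g_l\|_2.$$
By duality, $\|\eta\triangle^d\widetilde g_i\|_{H^{-2d}}\lesssim\|\widetilde g_i\|_{L^2(Q^*)}$. Also $\|g_l\|_{L^2(Q^*)}\lesssim m_l(Q)$ for $l\ne i$, by Cauchy--Schwarz and the rapid decay of the kernels. This proves (\ref{local}).

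Let $G_Q$ be the supremum in (\ref{local}), multiplied by $\mathbf 1_Q/\prod_{l\ne i}m_l(Q)$. Put $G=(\sum_QG_Q^2)^{1/2}$, the sum being over all dyadic cubes. Then $\|G\|_2\lesssim2^{-j(d-1)/2}\|f_i\|_2$, and
$$\sup_{t>0}|A_t(g_1,\dots,g_m)|\le G\prod_{l\ne i}(M|f_l|^2)^{1/2}.$$
Each of the $m$ factors on the right lies in $L^{2,\infty}$, and the lemma follows.
\end{proof}

We now use Bourgain's summation argument \cite{B85}. Let $0\le f_l\le1$ and $V=\prod\|f_l\|_1$, so that $\prod\|f_l\|_2^2\le V$. Since $\M_\Sigma\le1$, we may assume $\lambda<1$. Choose $J\ge0$ with $2^{Jd}\approx\lambda^{-1}$. Apply (\ref{low}) at height $\lambda/2$, and Lemma \ref{high} at height $c\lambda2^{-(j-J)/4}$ for each $j>J$. This gives
$$|\{\M_\Sigma>\lambda\}|\lesssim\Big(\frac{2^JV}\lambda\Big)^{\frac1m}+\sum_{j>J}\Big(\frac{2^{-j(d-1)}2^{(j-J)/2}V}{\lambda^2}\Big)^{\frac1m}\lesssim\big(V\lambda^{-\frac{d+1}d}\big)^{\frac1m}.$$
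In other words, $\theta^*=(\frac1{d+1},\dots,\frac1{d+1})$ belongs to $\mathcal R$. This is part (ii).

For part (i), by Sec.~\ref{reduction} it suffices to show that $\Lambda(\theta)\ge1$ implies $\theta\in\mathcal R$. In view of (\ref{easy}), we may assume $\sum\theta_j<1$, and hence $m\le d$. Put
$$s=\frac{(d+1)(1-\sum\theta_j)}{d+1-m}.$$
The condition $\Lambda(\theta)\ge1$ says that $\theta-s\theta^*$ has nonnegative entries. Those entries sum to $1-s$. So $\theta$ is a convex combination of $\theta^*$ and a point of the set (\ref{easy}). \qed

\section{Oscillatory integrals and the spherical range}\label{oscillatory}

We now identify the curvature condition which separates the sphere from the ellipsoid (\ref{ell}). For $\Psi$ smooth on $\R^n\setminus\{0\}$, let $D_i[\Psi](u)$ be the $d\times d$ Jacobian matrix at $x=0$ of the map
$$x\mapsto(\nabla_{u^i}\Psi)(u+\bx).$$
Put $D_i=D_i[\Phi]$, and let $\mu_i(u)$ be the least singular value of $D_i(u)$. Both are homogeneous of degree $0$.

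\begin{definition}\label{regular}
A curved hypersurface is \emph{$i$-regular} if there are an integer $0\le\kappa<d$ and a number $c>0$, with $3\kappa<c(d-2)$, such that
\begin{equation}\label{rank}
\operatorname{rank}D_i(u)\ge d-\kappa\qquad\text{for all }u\ne0,
\end{equation}
and, uniformly in $u\in\R^n$ and $\e>0$,
\begin{equation}\label{sublevel}
\big|\{x\in\R^d:\ 1\le|u+\bx|\le2,\ \mu_i(u+\bx)\le\e\}\big|\lesssim\e^c.
\end{equation}
\end{definition}

In particular, $\Sigma$ is $i$-regular if $d\ge3$ and $D_i$ is everywhere invertible. By homogeneity, (\ref{sublevel}) implies the same bound on any fixed annulus.

\begin{theorem}\label{criterion}
If $\Sigma$ is $i$-regular, then for all $q'<d$ sufficiently close to $d$, the set $\mathcal R$ contains the point with $\theta_i=1/q'$ and $\theta_l=0$ for $l\ne i$. If $\Sigma$ is $i$-regular for every $i$, then (\ref{strong}) holds for all $1<p_j\le\infty$ in the spherical range.
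\end{theorem}

The second assertion follows from the first, together with (\ref{easy}) and the convexity of $\mathcal R$. For the sphere, every $D_i$ is the identity. For the ellipsoid (\ref{ell}), $D_1$ is the identity and $D_2=\cdots=D_m=0$. The same convexity argument therefore gives the following.

\begin{corollary}
Let $d\ge3$ and $1<p_j\le\infty$. Every smooth hypersurface sufficiently $C^2$ close to the sphere satisfies (\ref{strong}) in the spherical range. The ellipsoid (\ref{ell}) satisfies (\ref{strong}) when $d\theta_1+\theta_2+\cdots+\theta_m>1$, and this is sharp by Example \ref{ellipsoid}.
\end{corollary}

In proving Thm.~\ref{criterion} we take $i=m$. Fix a nonnegative $\psi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\{1\le\rho\le2\}$.

\subsection{An oscillatory integral estimate}

For $y\in\R^{(m-1)d}$ and $\tau\in\R$, define
$$T^y_\tau f(x)=\int_{\R^d}e^{2\pi i\tau\Phi(u)}\psi(u)f(z)\,dz,\qquad u=\bx-(y,z).$$

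\begin{lemma}\label{osc}
Assume (\ref{rank}) and (\ref{sublevel}) for $i=m$. If $2<q'<\infty$ and $c(q'-2)>3\kappa$, then
$$\|T_\tau^y\|_{L^q\to L^q}\lesssim(1+|\tau|)^{-d/q'},$$
uniformly in $y$.
\end{lemma}

For $\kappa=0$ this is H\"ormander's theorem \cite{H}. In general we decompose according to the size of the degeneracy, following the method of Phong--Stein \cite{PS} and Cuccagna \cite{Cu}. When $q'$ is large, the $L^2$ estimate enters the interpolation with the small weight $2/q'$. A modest gain on $L^1$ can then absorb a crude loss on $L^2$.

\begin{proof}
The kernel is bounded, and its support has bounded diameter. So we may assume $\tau\ge1$, negative $\tau$ being handled by conjugation. Let $\phi(x,z)=\Phi(\bx-(y,z))$. The Jacobian of $\nabla_z\phi$ in $x$ is $-D_m(u)$.

Use a finite partition of unity in $u$, and rotate $x$ and $z$ separately. We may then assume that $\psi$ is supported in a small ball on which $D_m$ is close to a fixed diagonal matrix whose first $d-\kappa$ entries are $\gtrsim1$. Write $x=(x',x'')$ and $z=(z',z'')$, with $x'',z''\in\R^\kappa$. If $(x,z)$ and $(\tilde x,z)$ lie in the support and $|x'-\tilde x'|\ge C|x''-\tilde x''|$, then
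\begin{equation}\label{separate}
|\nabla_z\phi(x,z)-\nabla_z\phi(\tilde x,z)|\gtrsim|x-\tilde x|.
\end{equation}
The same holds with the roles of $x$ and $z$ exchanged.

Regard $\mu_m$ as a function of $(x,z)$ near the support, and extend it to a bounded Lipschitz function $\mu$ on $\R^{2d}$. Let $w=\max(\mu,\tau^{-1/2})$, and fix a small constant $c_0$. Consider the maximal dyadic cubes $I\times J$ whose side $\e$ satisfies $\e\le c_0\inf_{I\times J}w$. On the double of such a cube, $w\approx\e/c_0$, and the doubles have bounded overlap. An adapted smooth partition of unity gives $T_\tau^y=\sum T_{IJ}$, where the derivatives of order $l$ of the amplitude of $T_{IJ}$ are $O(\e^{-l})$. Let $T^\e$ be the sum of the pieces of side $\e$. Only $\tau^{-1/2}\lesssim\e\lesssim1$ occur. We will show that
\begin{equation}\label{twobounds}
\|T^\e\|_{L^1\to L^1}\lesssim\e^c,\qquad\|T^\e\|_{L^2\to L^2}\lesssim\tau^{-d/2}\e^{-3\kappa/2}.
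\end{equation}
Interpolation then gives
$$\|T^\e\|_{L^q\to L^q}\lesssim\tau^{-d/q'}\e^{(c(q'-2)-3\kappa)/q'},$$
and we can sum over dyadic $\e$.

The kernel of $T^\e$ is bounded and supported where $\mu\lesssim\e$. So the first bound in (\ref{twobounds}) follows from (\ref{sublevel}).

For the second, we begin by showing that
\begin{equation}\label{piece}
\|T_{IJ}\|_{L^2\to L^2}\lesssim\tau^{-d/2}\e^{-\kappa/2}.
\end{equation}
If $\mu\le2\tau^{-1/2}$ at the center of $I\times J$, then $\e\lesssim\tau^{-1/2}$, and the Hilbert--Schmidt norm is $O(\e^d)=O(\tau^{-d/2})$. Otherwise, let $D$ be the value of $D_m$ at the center. Its least singular value is comparable to $\e/c_0$, so $|\det D|\gtrsim\e^\kappa$. On the doubled cube $D_m=D+O(\e)$. Hence, for $c_0$ small,
$$|\nabla_z\phi(x,z)-\nabla_z\phi(\tilde x,z)|\approx|D(x-\tilde x)|\gtrsim\e|x-\tilde x|.$$
The higher $z$-derivatives of $\phi(x,z)-\phi(\tilde x,z)$ are $O(|x-\tilde x|)$. Rescaling $z$ by $\e$ and integrating by parts, we bound the kernel of $T_{IJ}T_{IJ}^*$ by
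$$C_N\e^d\big(1+\tau\e|D(x-\tilde x)|\big)^{-N}.$$
Schur's test gives $\|T_{IJ}\|^2\lesssim\tau^{-d}|\det D|^{-1}$, which proves (\ref{piece}).

Now write $I=I'\times I''$ and $J=J'\times J''$. Fix $I''$ and $J''$, and consider two pieces of side $\e$ with these second factors. The product $T_{IJ}T_{\tilde I\tilde J}^*$ vanishes unless $J'$ and $\tilde J'$ are within $O(\e)$ of each other. If $\operatorname{dist}(I',\tilde I')=L\e$ with $L$ large, then (\ref{separate}) and integration by parts give, for $N\ge d$,
$$\|T_{IJ}T_{\tilde I\tilde J}^*\|\lesssim\e^{2d}(\tau\e^2L)^{-N}\lesssim\tau^{-d}L^{-N},$$
because $\tau\e^2\gtrsim1$. The symmetric statement holds for $T_{IJ}^*T_{\tilde I\tilde J}$. By the Cotlar--Stein lemma, the sum over $(I',J')$ obeys the same bound as in (\ref{piece}).

Finally, there are $O(\e^{-\kappa})$ choices for each of $I''$ and $J''$, and their doubles have bounded overlap. Summing over them multiplies the norm by $O(\e^{-\kappa})$. This proves (\ref{twobounds}).
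\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Take $2<q'<d$ with $c(q'-2)>3\kappa$, and put $\gamma=d/q'-1>0$. As in \cite{JL}, we dominate $\M_\Sigma$ by a product of maximal functions of one argument each. Here the last factor has to depend on the other functions.

Let $\alpha\in\mathcal S(\R)$, with $\widehat\alpha\in C_c^\infty$ equal to $1$ near $0$, and put $\alpha_J=2^J\alpha(2^J\cdot)$. Write $\alpha_J=\sum_{j=0}^J\beta_j$, where $\beta_0=\alpha$ and $\beta_j=\alpha_j-\alpha_{j-1}$. For $\ell>0$, define
$$S_\ell^yf(x)=\sup_{s\in\R}\Big|\ell^{-d}\int\alpha_J(\Phi(u)-s)\psi(u)f(z)\,dz\Big|,\qquad u=\frac{\bx-(y,z)}\ell.$$

Fix nonzero $f_1,\dots,f_{m-1}\ge0$ in $C_c(\R^d)$. For a dyadic cube $Q$ of side $\ell$, let $Q^*$ be a fixed large odd dilate of $Q$. Let $\pi_Q$ be the probability measure on $(Q^*)^{m-1}$ proportional to $\prod_{l<m}f_l(y^l)\,dy$; cubes for which this product vanishes can be ignored. Set
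$$L_Qf(x)=\mathbf 1_Q(x)\int S_\ell^yf(x)\,d\pi_Q(y),\qquad\mathcal L_Jf=\sup_QL_Qf.$$
By the coarea formula, if $\ell\le t\le2\ell$ and $f_m\ge0$ is in $C_c(\R^d)$, then
$$A_t(f_1,\dots,f_m)(x)\lesssim\lim_{J\to\infty}\int\prod_{l=1}^mf_l(x-\ell u^l)\,\alpha_J\Big(\Phi(u)-\frac{t^2}{2\ell^2}\Big)\psi(u)\,du.$$
Consequently,
\begin{equation}\label{factor}
\M_\Sigma(f_1,\dots,f_m)\lesssim\Big(\prod_{l<m}Mf_l\Big)\liminf_{J\to\infty}\mathcal L_Jf_m.
\end{equation}
It suffices to show that $\mathcal L_J$ is of weak type $(q,q)$, uniformly in $J$ and in $f_1,\dots,f_{m-1}$. Then (\ref{factor}), Fatou's lemma and the weak H\"older inequality give (\ref{rw}) at the required point.

The operators $L_Q$ are sublinear, and $L_Qf$ depends only on the values of $f$ on $Q^*$. By Lemma \ref{level},
\begin{equation}\label{Linfty}
\|L_Qf\|_\infty\lesssim\|f\|_\infty.
\end{equation}
We also claim that there is $\gamma'>0$ with the following property. If $k\ge0$ and $B$ has mean zero on every dyadic cube of side $2^{-k}\ell$, then
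\begin{equation}\label{cancel}
\|L_QB\|_q\lesssim2^{-\gamma'k}\|B\|_{L^q(Q^*)}.
\end{equation}
To see this, scale to $\ell=1$, fix $y$, and replace $\alpha_J$ by a single $\beta_j$. Fourier inversion bounds the resulting supremum by $\int|\widehat\beta_j(\tau)||T_\tau^yB(x)|\,d\tau$. By Lemma \ref{osc}, its $L^q(Q)$ norm is $O(2^{-\gamma j}\|B\|_{L^q(Q^*)})$. On the other hand, the kernel $\beta_j(\Phi(u)-s)\psi(u)$ has $z$-gradient $O(2^{2j})$, so the cancellation of $B$ gives the bound $O(2^{2j-k}\|B\|_{L^q(Q^*)})$. Summing the smaller of the two bounds over $j$ and averaging in $y$ proves (\ref{cancel}).

We finish with a standard Calder\'on--Zygmund argument. Given $f\in L^q$ and $\lambda>0$, let $\{I\}$ be the maximal dyadic cubes on which $|f|^q$ has average greater than $\lambda^q$. Write $f=g+\sum b_I$, where $|g|\lesssim\lambda$ and $b_I$ is supported in $I$ with mean zero. Then
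$$\sum|I|\le\lambda^{-q}\|f\|_q^q,\qquad\sum\|b_I\|_q^q\lesssim\|f\|_q^q.$$
By (\ref{Linfty}), $\mathcal L_Jg\lesssim\lambda$.

Let $\Omega$ be the union of sufficiently large fixed dilates of the cubes $I$. Let $B_s$ be the sum of the $b_I$ for which $I$ has side $s$. If $x\in Q\setminus\Omega$, then every $I$ which meets $Q^*$ has side at most the side $\ell(Q)$ of $Q$. So, off $\Omega$,
$$\mathcal L_J\Big(\sum b_I\Big)\le\sum_{k\ge0}\Big(\sum_Q\big(L_QB_{2^{-k}\ell(Q)}\big)^q\Big)^{1/q}.$$
By (\ref{cancel}), the $L^q$ norm of the right side is at most a constant times
$$\sum_{k\ge0}2^{-\gamma'k}\Big(\sum_I\|b_I\|_q^q\Big)^{1/q}\lesssim\|f\|_q.$$
Hence $|\{\mathcal L_Jf>C\lambda\}|\lesssim\lambda^{-q}\|f\|_q^q$. \qed

\section{Almost every surface: proof of Theorem \ref{generic}}\label{genericsec}

Fix $i$. We show that $\Sigma_\Psi$ is $i$-regular for almost every small $\Psi\in\mathcal P$, with
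$$\kappa=\lfloor\sqrt{md}\rfloor,\qquad c=\tfrac1{12}.$$
We take $C_0=1400$, without trying to optimize it. Then $d\ge C_0m$ implies both $3\kappa<c(d-2)$ and
\begin{equation}\label{Nlarge}
N:=\frac{d(d+1)}2>12(m-1)d.
\end{equation}
Thm.~\ref{criterion} will then complete the proof.

For arbitrary $\Psi\in\mathcal P$, let $\mu^\Psi(u)$ be the least singular value of $D_i[\Phi+\Psi](u)$. Fix an index $i'\ne i$. For a $d\times d$ matrix $G$, the quadratic form
$$K_G(u)=u^i\cdot Gu^{i'}$$
belongs to $\mathcal P$ and satisfies $D_i[K_G]\equiv G$.

\subsection{The rank condition}

The last observation shows that $(\Psi,u)\mapsto D_i[\Phi+\Psi](u)$ is a submersion on $\mathcal P\times S^{n-1}$. The matrices of rank $d-k$ form a submanifold of codimension $k^2$. If $k^2>n-1$, the preimage of that submanifold has dimension less than $\dim\mathcal P$, so its projection to $\mathcal P$ has measure zero. Thus (\ref{rank}) holds for almost every $\Psi$.

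\subsection{The sublevel condition}

The difficulty is that (\ref{sublevel}) must hold on \emph{every} plane parallel to $H_0$. We prove that the probability of failure on one plane is small enough to allow a union bound.

Let $\mathcal B_s$ be the ball of radius $s$ in $\mathcal P$, for some fixed norm. For $w\in H_0^\perp$ with $|w|\le3$, let
$$X_w=\{x\in\R^d:\tfrac12\le|w+\bx|\le3\},\qquad E_w(\Psi,\e)=\{x\in X_w:\mu^\Psi(w+\bx)\le\e\}.$$

\begin{lemma}\label{deviation}
Uniformly in $w$ and $0<\e<1$,
$$\big|\{\Psi\in\mathcal B_1:\ |E_w(\Psi,\e)|\ge\e^c\}\big|\lesssim\e^{N(1-11c)}.$$
\end{lemma}

\begin{proof}
Let $\eta=c_1\e^{2c}$, with $c_1$ a small constant. Call $(x_1,\dots,x_N)\in X_w^N$ \emph{independent} if, for each $b$, there is a quadratic form $\ell_b$ on $\R^d$ of norm $1$ such that
$$\ell_b(x_1)=\cdots=\ell_b(x_{b-1})=0,\qquad|\ell_b(x_b)|\ge\eta.$$

\emph{Step 1. If $E\subset X_w$ and $|E|\ge\e^c$, then the independent tuples in $E^N$ have measure at least $(\e^c/2)^N$.}

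The quadratic forms on $\R^d$ make up a space of dimension $N$. So, given $x_1,\dots,x_{b-1}$, some form $\ell$ of norm $1$ vanishes at all of them. In some direction its second derivative has size about $1$. Hence the set of $x\in X_w$ with $|\ell(x)|<\eta$ has measure $O(\eta^{1/2})$, which is at most $\e^c/2$ if $c_1$ is small. Now use Fubini's theorem.

\emph{Step 2. Fix an independent tuple, put $u_b=w+\bx_b$, and let}
$$\mathcal E_b=\{\Psi\in\mathcal P:\ \mu^\Psi(u_a)\le\e\text{ for all }a\le b\},\qquad\mathcal E_0=\mathcal P.$$
\emph{Then $|\mathcal E_N\cap\mathcal B_1|\lesssim(\e\eta^{-5})^N$.}

Extend $\ell_b$ to $\R^n$ by setting $\ell_b(u)=\ell_b(\frac1m\sum_ju^j)$. Since $w\in H_0^\perp$, we have $\ell_b(u_a)=\ell_b(x_a)$. Given a matrix $G$, let $K$ be the quadratic form having the same Hessian at $u_b$ as $K_G(u)|u|^6/\ell_b(u)^3$. Both functions are homogeneous of degree $2$, so by Euler's identities they agree to second order at $u_b$. Put
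$$\Psi_G(u)=K(u)\frac{\ell_b(u)^3}{|u|^6}\in\mathcal P.$$
This function vanishes to third order at $u_1,\dots,u_{b-1}$, and agrees with $K_G$ to second order at $u_b$. Thus
$$D_i[\Psi_G](u_a)=0\quad(a<b),\qquad D_i[\Psi_G](u_b)=G,\qquad\|\Psi_G\|\lesssim\eta^{-5}|G|.$$

Let $G$ range over a cube centered at $0$ of side $c_2\eta^5$, with $c_2$ so small that $\|\Psi_G\|\le1$. If the least singular value of a matrix is at most $\e$, then one of its columns lies within $\sqrt d\,\e$ of the span of the others. By Fubini's theorem, for any fixed matrix $A$, this happens to $A+G$ for a proportion $O(\e\eta^{-5})$ of our $G$. By translation invariance, for every $G$,
$$|\mathcal E_b\cap\mathcal B_s|=\int_{\mathcal P}\mathbf 1_{\mathcal E_b\cap\mathcal B_s}(\Psi+\Psi_G)\,d\Psi.$$
The integrand vanishes unless $\Psi\in\mathcal E_{b-1}\cap\mathcal B_{s+1}$. Averaging in $G$, we get
$$|\mathcal E_b\cap\mathcal B_s|\lesssim\e\eta^{-5}\,|\mathcal E_{b-1}\cap\mathcal B_{s+1}|,$$
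and Step 2 follows by iteration.

To conclude, consider the pairs consisting of a $\Psi\in\mathcal B_1$ and an independent tuple in $E_w(\Psi,\e)^N$. By Step 2, they have total measure $O((\e\eta^{-5})^N)$. By Step 1, each $\Psi$ counted in the lemma contributes at least $(\e^c/2)^N$. The ratio is $O(\e^{N(1-11c)})$.
\end{proof}

For each dyadic $\e$, apply Lemma \ref{deviation} to all $w$ in an $\e$-net of $\{w\in H_0^\perp:|w|\le2\}$. The net has $O(\e^{-(m-1)d})$ points. Since $1-11c=\frac1{12}$, the inequality (\ref{Nlarge}) shows that the total measures of the exceptional sets are summable over $\e$. By the Borel--Cantelli lemma, almost every $\Psi\in\mathcal B_1$ satisfies $|E_w(\Psi,\e)|<\e^c$ for all small dyadic $\e$ and all $w$ in the corresponding net.

Finally, $\mu^\Psi$ is Lipschitz on $\{\frac12\le|u|\le3\}$. So for any $w'\in H_0^\perp$, the set
$$\{x:\ 1\le|w'+\bx|\le2,\ \mu^\Psi(w'+\bx)\le\e\}$$
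is contained in $E_w(\Psi,\e')$, where $\e'$ is a dyadic number comparable to $\e$ and $w$ is a point of the $\e''$-net with $|w-w'|\le\e''$, provided $\e''\le\e'/C$. We therefore run the preceding union bound with nets of mesh $\e/C$, which only changes the constant in the number of points. This gives (\ref{sublevel}) for $\Sigma_\Psi$, and completes the proof of Thm.~\ref{generic}. \qed

\section{Concluding remarks and open problems}\label{open}

In the linear theory, the sharp range is read off from the Gaussian curvature. In the multilinear theory, the Gaussian curvature guarantees the region $\Lambda(\theta)>1$ and, up to the boundary, nothing more. Further bounds depend on the position of the surface relative to the diagonal, which the matrices $D_i$ measure. Our results leave three questions unanswered.

\begin{problem}
By Sec.~\ref{proofs}, $\M_\Sigma$ is of restricted weak type at every point with $\Lambda(\theta)=1$. At which of these points does the strong estimate (\ref{strong}) hold for all curved $\Sigma$?
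\end{problem}

\begin{problem}
We prove Thm.~\ref{generic} only for $d\ge C_0m$, because the $L^2$ loss in (\ref{twobounds}) and the exponent $c$ in Sec.~\ref{genericsec} are both crude. What is the range of a generic curved hypersurface in low dimensions? In particular, does a generic hypersurface in $\R^2\times\R^2$ have the spherical range?
\end{problem}

\begin{problem}
Convexity enters our upper bounds through Lemma \ref{level}. What is the universal range for hypersurfaces with boundary whose principal curvatures are nonzero but of different signs? Such surfaces can contain flats parallel to one of the factors $\R^d$, so (\ref{slice}) need not hold.
\end{problem}

\end{document}
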